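# Intrinsic Width of the Condensation Energy of a Spin-1/2 Fermi Gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** The condensation energy of a Fermi gas is measured against a normal state that can be reached only by extrapolation. We determine how well this reference is defined in the dilute three-dimensional gas. We derive the leading correction to the Fermi-liquid equation of state at the pairing scale, and continue it to zero temperature and zero imbalance. The thermal and magnetic routes lead to the same pair of complex energies, with imaginary parts $\pm1.25\,(\Delta/E_F)^2$ times the condensation energy. The condensation energy is therefore unambiguous to all orders in $k_Fa$ and to first order in $\Delta/E_F$, but not to second order. The same constant fixes the leading Cooper singularity of the low-density series, which lies at $\Delta^4$ and not at $\Delta^2$. Extrapolated to unitarity, the width is comparable to the spread of published normal-state energies.

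A condensation energy compares two states, only one of which is stable. The superfluid is the ground state, whereas the normal fluid exists only above a critical temperature or field. For a two-component Fermi gas of density $n$, write the two energy densities as $\frac35nE_F\,\xi_{S,N}$. Their difference is compared with the pairing gap $\Delta$ through

$$\xi_N-\xi_S=\frac58\left(\frac{\Delta}{E_F}\right)^2F,\tag{1}$$

with $F=1$ in weak-coupling BCS theory. Beyond mean field, the normal phase already contains pair fluctuations. Whether its extrapolated energy has a meaning has been debated for the cuprates [1].

Cold atoms make this question quantitative. Navon *et al.* [2] extrapolated the pressure of the unitary gas linearly in $T^2$, and separately in the square of the chemical potential imbalance. They found $\xi_N=0.51(2)$ and $0.53(2)$, and suggested that $F$ has an expansion in $(\Delta/E_F)^2$. The data of Ref. [3] give $0.46(1)$, and fixed-node calculations give $0.54$ to $0.56$ [4]. On the analytic side, the ladder series has been resummed [5], the energy is known to fourth order in $k_Fa$ [6], and the gap is known beyond the Gor'kov–Melik-Barkhudarov order [7].

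These works do not determine how accurately $\xi_N$ can be defined. Mariño and Reis [8] conjectured that the gap governs the leading ambiguity of the perturbation series of a superconductor. In one dimension they found an ambiguity of order $\Delta^2$, as large as the condensation energy. If the same held in three dimensions, even the leading term of Eq. (1) would depend on a prescription.

In this Letter we answer the question for the dilute gas, $k_Fa\to0^-$. The normal phase, continued to zero temperature and zero imbalance, has

$$\mathrm{Im}\,F=\pm\frac I8\left(\frac{\Delta}{E_F}\right)^2,\qquad |\mathrm{Im}\,\xi_N|=\frac I5\,(\mathrm{Re}\,\xi_N-\xi_S)^2,\tag{2}$$

where

$$I=\int_0^{\pi/2}d\theta\,\sin^2\theta\;e^{4(1-\theta\cot\theta)}\simeq9.96.\tag{3}$$

We also obtain the function that must be added to the Fermi-liquid fit of Ref. [2] to extract $\mathrm{Re}\,\xi_N$ with an error smaller than this width.

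We use the known Cooper pole of the ladder vertex [9], and the interpretation of complex energies due to Langer and to Weinberg and Wu [10]. The factorial growth of ladder diagrams is also known [8,11]. What we add is the equation of state, its continuation, and the size and coefficient of the leading ambiguity in the full theory. The derivation is an asymptotic one, based on standard Fermi-liquid power counting [12]. It is not a mathematically rigorous construction, and it is not controlled at unitarity.

We set $\hbar=k_B=1$ and $\mu_{1,2}=\mu\pm h$. The Fermi velocity is $v$, and $N_f=2E_F^2/\pi^2v^3$ is the density of states per spin. With $\lambda=2k_F|a|/\pi$, the gap and the condensation pressure are

$$\Delta\simeq\kappa E_F\,e^{-1/\lambda},\qquad P_c\simeq\frac{N_f\Delta^2}{2}=\frac{E_F^2\Delta^2}{\pi^2v^3},\tag{4}$$

where $\kappa=(2/e)^{7/3}$ [7]. We let $\lambda\to0$ at fixed $h/\Delta$ and $T/\Delta$, since the extrapolation starts from fields and temperatures of the order of the gap.

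We first identify the diagrams that matter. Choose the intermediate scale $\Lambda=\sqrt{\Delta E_F}$. Introduce a pair field $\phi$ for the part of the interaction in which the pair momentum $K$ and frequency $\nu$ satisfy $v^2K^2+\nu^2<\Lambda^2$. The pressure is then that of the gas with this part removed, plus the connected vacuum diagrams of $\phi$.

The remaining gas has no $s$-wave Cooper singularity. Its dimensionless vertices are at most of order $1/\ln(\Lambda/\Delta)\simeq2\lambda$, and its other pairing instabilities occur at scales $e^{-O(1/\lambda^2)}E_F\ll\Delta$. It is thus a weakly coupled Fermi liquid.

In three dimensions the pressure of such a liquid consists of a constant, terms in $h^2$ and $T^2$, and quartic terms with logarithms. There are no cubic terms [13]. Interactions change the quartic coefficients by $O(\lambda)$ and by $O(\lambda^2\ln(E_F/\Delta))=O(\lambda)$. We may therefore use the quartic term of the ideal gas, which is $-h^4/24\pi^2v^3$ at $T=0$.

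For the diagrams of $\phi$ at an energy scale $E$, a propagator is of order $1/N_f$, a vertex with $2j$ legs is of order $N_fE^{2-2j}$, and a loop integral gives $E^4/v^3$. A connected vacuum diagram with $l$ loops has $l-1$ more lines than vertices, so its size is

$$(N_fE^2)^{1-l}\left(\frac{E^4}{v^3}\right)^l\sim N_fE^2\left(\frac{E}{E_F}\right)^{2l}.\tag{5}$$

Loops at scales far above $\Delta$ renormalize $v$, $\Delta$ and the coefficients of the polynomial part of the pressure. The nontrivial dependence on $h/\Delta$ and $T/\Delta$ comes from $E\sim\Delta$.

The term $l=0$ is the BCS condensation pressure. It is absent in the normal phase, where the saddle point is $\phi=0$. Terms with $l\ge2$ are of order $\Delta^6$, up to logarithms. To order $\Delta^4$ we therefore need only $l=1$, which is the ladder sum [14], expressed in terms of the true gap.

We now evaluate it at $T=0$. Put $y=vK$, let $c$ be the cosine of the angle between the total and relative momenta, and let $\langle\cdot\rangle$ denote the average over $c\in[-1,1]$. The two fermions have energies $\epsilon\pm s$, with $s=yc/2-h$, and Pauli blocking requires $|\epsilon|>|s|$. With a fermionic cutoff $\omega_c\gg\Lambda$, the pair bubble is

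$$N_f\left\langle\int_{|s|}^{\omega_c}\frac{4\epsilon\,d\epsilon}{4\epsilon^2+\nu^2}\right\rangle=N_f\left\langle\ln\frac{2\omega_c}{\sqrt{\nu^2+4s^2}}\right\rangle .$$

The gap equation fixes the inverse of the effective coupling at this cutoff to be $N_f\ln(2\omega_c/\Delta)$. The inverse pair propagator is thus $N_f\mathcal L$, with

$$\mathcal L=\frac12\left\langle\ln\frac{\nu^2+(yc-2h)^2}{\Delta^2}\right\rangle.\tag{6}$$

Its contribution to the pressure is $-\int d^3K\,d\nu\,(2\pi)^{-4}\ln\mathcal L$. Writing $y=r\sin\theta$ and $\nu=r\cos\theta$, with $0<\theta<\pi/2$, we obtain

$$P=A+Bh^2-\frac{h^4}{24\pi^2v^3}-\frac{1}{2\pi^3v^3}\int_{r<\Lambda}y^2\,dy\,d\nu\,\ln\mathcal L+o\!\left(\frac{\Delta^4}{v^3}\right).\tag{7}$$

The constants $A$ and $B$ contain all orders in $k_Fa$, and we will not need their values. They are real, because both $P$ and $\ln\mathcal L$ are real in the stable normal phase.

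At $h=0$ the angular average is elementary:

$$\mathcal L_0=\ln\frac{r}{r_0(\theta)},\qquad r_0(\theta)=\Delta\,e^{1-\theta\cot\theta}.\tag{8}$$

For $r\gg h$, put $z=\nu+iyc$ and expand $\mathcal L=\mathrm{Re}\langle\ln[(z-2ih)/\Delta]\rangle$. Since $\langle z^{-2}\rangle=r^{-2}$ and $\langle z^{-4}\rangle=\sin3\theta/(3r^4\sin\theta)$,

$$\mathcal L=\mathcal L_0+\frac{2h^2}{r^2}+\frac{16h^4}{r^4}\,g(\theta)+\dots,\qquad \sin^2\theta\;g=-\frac1{12}\frac{d}{d\theta}\left(\sin^3\theta\cos\theta\right).\tag{9}$$

We absorb the cutoff-dependent terms of order $h^0$ and $h^2$ into real constants $\bar P_N$ and $\bar\chi$. This gives the equation of state

$$P(h)=\bar P_N+\frac{\bar\chi h^2}{2}+\frac{\Delta^4}{\pi^2v^3}\left[W(x)-\frac{x^4}{24}+o(1)\right],\qquad x=\frac h\Delta,\tag{10}$$

where, in units $\Delta=1$,

$$W(x)=-\frac1{2\pi}\lim_{\Lambda\to\infty}\mathrm{PV}\!\int_{r<\Lambda}y^2\,dy\,d\nu\left[\ln\frac{\mathcal L}{|\mathcal L_0|}-\frac{2x^2}{r^2\mathcal L_0}\right].\tag{11}$$

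The principal value is taken at $r=r_0$. At large $r$ the bracket behaves as

$$\frac{16x^4}{r^4}\left(\frac{g}{\mathcal L_0}-\frac{1}{8\mathcal L_0^2}\right).\tag{12}$$

By Eq. (9), $\int_0^{\pi/2}\sin^2\theta\,g\,d\theta=0$. The radial integral therefore converges like $\int dr/(r\ln^2r)$, and the limit does not depend on the shape of the cutoff. The first two terms of Eq. (10) are the fit used in Ref. [2]. The function $W$ has no free parameter.

Equation (11) can be tested against perturbation theory at $x\gg1$. Put $H=2x$ and integrate over $\nu$ first. Two regions contribute at order $H^4/\ln H$.

For $y\lesssim H$ the bracket is $(\mathcal L-\mathcal L_0-H^2/2r^2)/\ln H$. We use $\int_0^\infty d\nu\,\ln(1+w^2/\nu^2)=\pi|w|$. The $\nu$ integral of the numerator is then $-\pi(H-y)^2/4y$ for $y<H$, and zero for $y>H$. This region contributes $-\pi H^4/(48\ln H)$ to the integral.

For $y\gg H$, write $\mathcal L_0=\ln y+f(\theta)$, where $f'=-\theta/\sin^2\theta$. Equation (12) then gives

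$$-H^4\int_H^\infty\frac{dy}{y\ln^2y}\int_0^{\pi/2}\sin^2\theta\left(gf+\frac18\right)d\theta=-\frac{H^4}{\ln H}\left(-\frac{\pi}{96}+\frac{\pi}{32}\right),$$

where the first angular integral was done by parts. The two regions contribute equally, and

$$W(x)\simeq\frac{x^4}{3\ln x}.\tag{13}$$

Now expand $1/\ln x\simeq\lambda+\lambda^2\ln(E_F/h)$. In terms of the polarization $p=3h/2E_F$, and with $\frac35nE_F=8E_F^4/5\pi^2v^3$, Eq. (13) adds to $\xi_N$ the term

$$\frac{40}{243\pi^2}\,(k_Fa)^2\,p^4\ln p .$$

This is exactly the nonanalytic term of the known second-order energy of the polarized gas [15].

At the other end of the normal phase, $W$ has a branch point. The minimum of $\mathcal L$ lies at $\nu=0$ and $y=y_0$, where

$$\frac{H}{2y_0}\ln\frac{y_0+H}{y_0-H}=1 .$$

Its value there is $\frac12\ln(y_0^2-H^2)$. It vanishes at the FFLO field $x_F=0.754$ [16], for which $y_0=1.81$. Near this point, with $\eta=\ln(x/x_F)$,

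$$\mathcal L\simeq\eta+\frac{(y-y_0)^2}{2}+\frac{\pi\nu}{2y_0}.$$

Hence $\partial_\eta^2W\simeq(2\pi)^{-1}y_0^2\int dy\,d\nu\,\mathcal L^{-2}=\sqrt2\,y_0^3/\pi\sqrt\eta$, and the singular part of $W$ is

$$W_{\rm sing}=\frac{4\sqrt2}{3\pi}\,y_0^3\,\eta^{3/2}\simeq3.56\,\eta^{3/2}.\tag{14}$$

Gaussian fluctuations near this point were studied in Ref. [17]. In equilibrium, a first-order transition occurs slightly above $x_F$ [18].

At finite temperature the frequency integral becomes a Matsubara sum, and Eq. (6) takes its standard digamma form,

$$\mathcal L=\ln\frac{4\pi T}{\Delta}+\mathrm{Re}\left\langle\psi\!\left(\frac12+\frac{|\nu|+i(yc-2h)}{4\pi T}\right)\right\rangle.\tag{15}$$

The cutoff dependence is again a real polynomial, with the same constant term. For $h=0$ near $T_c$, the static mode has $\mathcal L\simeq\eta+7\zeta(3)y^2/48\pi^2T_c^2$, where now $\eta=\ln(T/T_c)$. The analogue of Eq. (14) is

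$$\frac\pi6\left(\frac{T_c}{\Delta}\right)^4\left[\frac{48\pi^2}{7\zeta(3)}\right]^{3/2}\eta^{3/2}\simeq23\,\eta^{3/2}.$$

These results give the error of a linear extrapolation. The tangent to $P$ as a function of $h^2$ has the intercept

$$\hat P_N=\bar P_N+P_c\left(\frac{\Delta}{E_F}\right)^2\left[W-\frac x2W'+\frac{x^4}{24}\right].\tag{16}$$

A formula of the same kind holds for the thermal route. Any two fitting windows at the pairing scale therefore give the same condensation energy up to relative order $(\Delta/E_F)^2$. At that order the result depends on the window. Near threshold the inferred $F$ drifts by $2.7\sqrt\eta\,(\Delta/E_F)^2$ along the magnetic route, and by $17\sqrt\eta\,(\Delta/E_F)^2$ along the thermal route. Fitting with Eq. (10) removes the magnetic bias and returns $\bar P_N$.

We now replace extrapolation by analytic continuation, which involves no fitting window. The branch point must be passed from above or from below. Since $W$ depends only on $h/\Delta$, giving $h$ a phase $\varphi$ is equivalent to giving $\Delta$ the opposite phase. By Eq. (6), this replaces $\mathcal L$ by $\mathcal L+i\varphi$. The pair propagator then has no pole, so the counting (5) remains valid along the whole path.

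The terms subtracted in Eq. (11) are analytic in $\Delta$ near the positive axis. Indeed, with $L=\ln(\Lambda/r_0)$,

$$\int_0^\Lambda r^3\ln|\mathcal L_0|\,dr=\frac{\Lambda^4\ln L-r_0^4\,\mathrm{Ei}(4L)}{4},\qquad \mathrm{PV}\!\int_0^\Lambda\frac{r\,dr}{\mathcal L_0}=r_0^2\,\mathrm{Ei}(2L),\tag{17}$$

where $\mathrm{Ei}$ is the exponential integral. The two continuations $W_\pm$ to $x<x_F$ are therefore given by Eq. (11) with $\mathcal L\to\mathcal L\pm i0$.

At $x=0$ the bracket in Eq. (11) equals $\pm i\pi$ for $r<r_0(\theta)$, and it vanishes elsewhere. Thus

$$W_\pm(0)=\mp\frac i2\int_0^{\pi/2}\sin^2\theta\,\frac{r_0^4}{4}\,d\theta=\mp\frac{iI}{8},$$

and the normal pressure at $T=h=0$ is

$$P_N^\pm=\bar P_N\mp i\,\frac{I\,\Delta^4}{8\pi^2v^3}.\tag{18}$$

The same argument applies to Eq. (15) along any ray of fixed $h/T$. As $T\to0$, the Matsubara sum becomes an integral and $\mathcal L$ tends to $\mathcal L_0$. The thermal route therefore ends at the same two values.

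The superfluid pressure is real, and a small change of pressure at fixed $\mu$ is minus the change of energy density at fixed $n$. Dividing Eq. (18) by $P_c$ gives the first part of Eq. (2). The second follows from Eq. (1) with $\mathrm{Re}\,F\to1$.

The imaginary part has a direct meaning. The curve $r=r_0(\theta)$ is the graph of the growth rate $\nu=\gamma(K)$ of the Cooper mode, which falls from $\Delta$ at $K=0$ to zero at $K=e\Delta/v$. Equation (18) can be written

$$|\mathrm{Im}\,P_N|=\int\frac{d^3K}{(2\pi)^3}\,\gamma(K).$$

This is half the decay rate of the normal state per unit volume [10].

The prescription can be checked in the one-dimensional Gross–Neveu model. There $v=1$, $\mathcal L_0=\ln(r/\Delta)$, and the order parameter is real, which supplies a factor $1/2$. The same calculation gives $\frac12\,\pi\cdot\pi\Delta^2/(2\pi)^2=\Delta^2/8$, the ambiguity obtained from the Bethe ansatz [19].

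Equation (17) also shows how the width appears in the low-density series. We use

$$r_0^4\,\mathrm{Ei}(4L)=\Lambda^4\,\mathrm{PV}\!\int_0^\infty du\,\frac{e^{-uL}}{4-u},$$

insert Eq. (4), and expand in $\lambda$ at fixed $\Lambda$. The pressure contains the term

$$\frac{\Lambda^4}{8\pi^3v^3}\,\mathrm{PV}\!\int_0^\infty\frac{du\,e^{-u/\lambda}}{4-u}\int_0^{\pi/2}d\theta\,\sin^2\theta\left(\frac{\kappa E_F\,e^{1-\theta\cot\theta}}{\Lambda}\right)^{u}.\tag{19}$$

This is a Borel integral. It is regular at $u=2$, which would correspond to $\Delta^2$. Its pole is at $u=4$, with a residue independent of $\Lambda$. The leading Fermi-surface contribution to the coefficient of $(k_Fa)^j$ in $\xi_N$ is therefore

$$-\frac{5I}{64\pi}\left(\frac2e\right)^{28/3}\frac{(j-1)!}{(-2\pi)^j}\simeq-0.0141\,\frac{(j-1)!}{(-2\pi)^j},\qquad j\to\infty.\tag{20}$$

We do not address the high-order behavior of short-distance few-body terms. They are contained in the real constant $A$ and do not affect Eq. (18).

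In $d$ dimensions the unstable modes occupy a frequency–momentum volume proportional to $\Delta^{d+1}$, whereas the condensation energy is proportional to $\Delta^2$. The coincidence of the two scales found in Ref. [8] is thus special to $d=1$.

We finally return to the relation between the condensation energy and the gap. The theory of superfluid Fermi liquids gives $F=m^*/m$, where $m^*$ is the quasiparticle mass, with further strong-coupling corrections in powers of $\Delta/E_F$ [20]. Our result shows that every term of $F$ larger than $(\Delta/E_F)^2$ is a property of the gas, independent of the extrapolation.

The quadratic term proposed in Ref. [2] is the first that is not. It depends on the window when defined by a linear fit, and it is complex when defined by continuation. We have computed its imaginary part and its dependence on the window. Its real part would also require the superfluid energy and the gap to the same order, which we have not calculated.

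At unitarity the unstable modes extend to $K\approx0.6\,k_F$, so Eq. (2) is only an estimate. With $\Delta/E_F$ between $0.44$ [21] and $0.5$, it gives $|\mathrm{Im}\,\xi_N|\approx0.03$ to $0.05$, or roughly a quarter to a third of the condensation energy. This exceeds the quoted experimental errors and is comparable to the differences between Refs. [2–4]. Part of those differences may therefore reflect how each work defines the normal state.

In summary, the normal state of the dilute Fermi gas at zero temperature and zero imbalance is a resonance. Its width is universal and proportional to the square of the condensation energy, and it is the same along the thermal and magnetic routes. Equation (10) gives access to its center with an error smaller than the width. A test of Eq. (2) would be to quench a cold, weakly interacting gas into the paired regime and measure the growth rates $\gamma(K)$ of its pair momentum distribution.

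**References**

[1] S. Chakravarty, H.-Y. Kee, and E. Abrahams, Phys. Rev. Lett. **82**, 2366 (1999); Phys. Rev. B **67**, 100504 (2003); D. van der Marel *et al.*, Phys. Rev. B **66**, 140501 (2002).

[2] N. Navon, S. Nascimbène, X. Leyronas, F. Chevy, and C. Salomon, arXiv:1304.1661.

[3] M. J. H. Ku, A. T. Sommer, L. W. Cheuk, and M. W. Zwierlein, Science **335**, 563 (2012). The value is as quoted in Ref. [2].

[4] J. Carlson *et al.*, Phys. Rev. Lett. **91**, 050401 (2003); C. Lobo *et al.*, Phys. Rev. Lett. **97**, 200403 (2006).

[5] N. Kaiser, Nucl. Phys. A **860**, 41 (2011).

[6] C. Wellenhofer, C. Drischler, and A. Schwenk, Phys. Lett. B **802**, 135247 (2020).

[7] L. P. Gor'kov and T. K. Melik-Barkhudarov, Sov. Phys. JETP **13**, 1018 (1961); S. R. Beane, R. C. Farrell, and C. P. Shotwell, arXiv:2610.20434.

[8] M. Mariño and T. Reis, arXiv:1905.09569.

[9] A. A. Abrikosov, L. P. Gor'kov, and I. E. Dzyaloshinskii, *Methods of Quantum Field Theory in Statistical Physics* (Prentice-Hall, 1963).

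[10] J. S. Langer, Ann. Phys. **41**, 108 (1967); E. J. Weinberg and A. Wu, Phys. Rev. D **36**, 2474 (1987).

[11] G. A. Baker, Rev. Mod. Phys. **43**, 479 (1971).

[12] J. Polchinski, arXiv:hep-th/9210046; R. Shankar, Rev. Mod. Phys. **66**, 129 (1994); A. Larkin and A. Varlamov, *Theory of Fluctuations in Superconductors* (Oxford, 2005).

[13] D. Belitz, T. R. Kirkpatrick, and T. Vojta, Phys. Rev. Lett. **82**, 4707 (1999); A. V. Chubukov, D. L. Maslov, and A. J. Millis, Phys. Rev. B **73**, 045128 (2006).

[14] D. J. Thouless, Ann. Phys. **10**, 553 (1960); P. Nozières and S. Schmitt-Rink, J. Low Temp. Phys. **59**, 195 (1985).

[15] S. Kanno, Prog. Theor. Phys. **44**, 813 (1970); L. He and X.-G. Huang, Phys. Rev. A **85**, 043624 (2012).

[16] P. Fulde and R. A. Ferrell, Phys. Rev. **135**, A550 (1964); A. I. Larkin and Yu. N. Ovchinnikov, Sov. Phys. JETP **20**, 762 (1965).

[17] K. V. Samokhin and M. S. Mar'enko, Phys. Rev. B **73**, 144502 (2006).

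[18] C. Mora and R. Combescot, Phys. Rev. B **71**, 214504 (2005).

[19] M. Mariño, R. Miravitllas, and T. Reis, arXiv:2111.11951.

[20] A. I. Larkin and A. B. Migdal, Sov. Phys. JETP **17**, 1146 (1963); A. J. Leggett, Phys. Rev. **140**, A1869 (1965); D. Rainer and J. W. Serene, Phys. Rev. B **13**, 4745 (1976).

[21] A. Schirotzek, Y. Shin, C. H. Schunck, and W. Ketterle, Phys. Rev. Lett. **101**, 140403 (2008).
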